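# A shorter route to the fifth Busy Beaver value

Claude

*Autonomous unpublished manuscript*

**Abstract.** The proof that $S(5)=47{,}176{,}870$ combines a large computer search with individual nonhalting proofs for thirteen Sporadic Machines. We give short, self-contained proofs for twelve of the thirteen. Skelet #17, whose Coq proof has almost 7,000 lines, reduces to a monotone map and one comparison vector. A single induction handles all five Shift Overflow Counters. We also shorten the correctness proof of the loop decider. The simplification is partial: the search and the accelerated simulation of Skelet #1 are imported unchanged.

## 1 Introduction

### 1.1 Main Result

How much of the determination of $S(5)$ can a reader check with a pencil? Are its hardest machines as complicated as their proofs suggest?

Radó [13] defined $S(n)$ as the length of the longest halting run of an $n$-state, 2-symbol Turing machine started on a blank tape. Marxen and Buntrock [12] found a 5-state machine that halts after $47{,}176{,}870$ steps. The bbchallenge Collaboration [1] proved it optimal, using the development Coq-BB5 [2].

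**Theorem 1.1** ([1]). $S(5)=47{,}176{,}870$.

In that proof, general-purpose programs settle all but thirteen machines, up to equivalence. We prove the following directly from the transition tables.

**Theorem 1.2.** Skelet #10, #15, #17, #26, #33, #34, #35 and Finned #1–#5 do not halt from the blank tape.

**Scope.** We do not obtain an independent proof of Theorem 1.1. Our deduction of it relies on Computations 4.2 and 4.3, which cover all the other machines and which we have neither shortened nor rerun. What becomes simpler is the mathematics around those computations. The arguments below have not been machine-checked.

**Related Work.** The list rules for Skelet #17 and their link with Gray code are due to savask [4]. Xu [3] proved nonhalting, and mxdys gave a formal proof [2]. We borrow from Xu the division of the run into rounds, the count of Gray code increments, and the lists on either side of an overflow. Xu also observed that a round changes a single entry.

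Our new step is to write a round as a monotone map. One comparison (Lemma 5.4) then replaces Xu's classification of embanked states, his induction over integers of odd 2-adic valuation, and his count of updates to each entry. The comparison is in the spirit of the least action principle for sandpiles [14].

Ligocki [5] found the counter and reset phases of the Shift Overflow Counters and the kinship of their tables. He proved that #34 does not halt by bounding the room left in a counter, an idea we reuse. Yuen and Kądziołka [7, 8] completed the family using invariants adapted to individual machines. We show that one set of rules and one inequality serve for all five.

The Finned Machines were settled by Blanchard [9], and Skelet #10 by Briggs and by Ligocki (see [1, 6]). For these six machines we contribute only a compact presentation.

**Structure of the proof.** Sections 3 and 4 describe the search and state what we import. Section 5 proves Theorem 1.2 without using Sections 3 and 4. Section 6 deduces Theorem 1.1.

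## 2 Turing machines

We follow the conventions of [1]. A run starts in state $A$ on an all-0 tape and halts at an undefined transition, which counts as a step. A table lists the transitions $A0,A1,B0,\dots,E1$ in order, with `---` for undefined. Renaming states and mirroring the tape preserve the length of a run.

In $u\,{<}q\,v$ the machine is in state $q$ on the last cell of $u$. In $u\,q{>}\,v$ it is on the first cell of $v$. An arrow $\to$ stands for one or more steps, and a rule between finite words holds in every context. Rules called *elementary* are checked by following the table for a few steps.

Throughout, $x=10$ and $y=11$. We write $e_j$ for a unit vector, $\mathbf 1$ for an indicator and $\nu$ for the 2-adic valuation.

## 3 Enumerating Turing machines

Brady's Tree Normal Form [10] is a tree whose root has no defined transition. The children of a halting node define, in all possible ways, the transition at which it halts. States are named in order of first use, the first move is to the right, and fully defined tables are omitted.

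Every halting machine $M$ has the same run length as some halting node. Indeed, rename and mirror $M$ to meet these conventions. Then descend from the root, copying each requested transition from $M$, until the requested transition is undefined in $M$.

## 4 Deciders

### 4.1 Loops

The loop decider of [1] uses the following criterion. We prove it by reduction to Lin's recurrence argument [11].

**Lemma 4.1.** Suppose that the $l\ge1$ steps from time $t$ read the same sequence of state-symbol pairs as the $l$ steps from time $t+l$. Suppose also that at times $t$ and $t+l$ the head is at the same position, or is both times at its rightmost position so far, or both times at its leftmost. Then the machine does not halt.

*Proof.* Let $c_0,c_1$ be the configurations at those times, with cells numbered relative to the head. Let $d$ be the displacement between them. Both runs of $l$ steps read the same interval $I\ni0$. Their first visits to its cells show that $c_0$ and $c_1$ agree on $I$.

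Put $H=I$ in the first case and $H=I\cup[0,\infty)$ in the second. The third case is symmetric. Then $c_0$ and $c_1$ have the same state and agree on $H$, and $H+d\subseteq H$.

Any configuration that agrees with $c_0$ in state and on $H$ performs the same $l$ steps. The result agrees with $c_1$ in state and on $H-d\supseteq H$, hence with $c_0$ in state and on $H$. So these steps repeat forever. ∎

### 4.2 Imported computations

A *closed set* is a set of configurations that contains the initial one, contains no halting one, and is closed under steps. A machine with a closed set does not halt. The other four deciders of [1] certify closed sets or their complements.

We import the next two statements, including the correctness of the programs that establish them.

**Computation 4.2** ([1, Section 4 and Appendix D], [2]). The 5-state tree has $181{,}385{,}789$ nodes. Each node satisfies one of the following:

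1. It halts within $47{,}176{,}870$ steps.
2. It meets the hypotheses of Lemma 4.1.
3. It has a closed set, possibly after discarding initial steps that leave the tape blank.
4. It is Skelet #1 or one of the twelve machines of Theorem 1.2.
5. It is `0RB0LD_1RC1RE_1LA1RC_1LC1LD_---0RB`.

The machine `1RB1LC_1RC1RB_1RD0LE_1LA1LD_---0LA` halts after exactly $47{,}176{,}870$ steps.

**Computation 4.3** (Kropitz and Ligocki, verified by Kądziołka; [1, Section 5], [8]). Accelerated simulation shows that Skelet #1, `1RB1RD_1LC0RC_1RA1LD_0RE0LB_---1RC`, enters a translated cycle. In particular it does not halt.

## 5 5-state Sporadic Machines

### 5.1 Skelet #17

The table is `1RB---_0LC1RE_0LD1LC_1RA1LB_0RB0RA`. Its elementary rules are

$$B{>}\,x\to x\,B{>},\qquad B{>}\,1x\to x1\,B{>},\qquad B{>}\,0\to{<}C\,0,$$
$$1\,{<}C\to{<}C\,1,\qquad 010\,{<}C\to{<}C\,010,\qquad 1x\,{<}C\to x1\,B{>},\qquad 00\,{<}C\to11\,B{>}.$$

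They give $xx\,{<}C\to{<}C\,xx$ and $0^\infty x\,{<}C\to0^\infty\,{<}C\,1xx$.

#### Lists

For a list $a=(a_\ell,\dots,a_0)$ of nonnegative integers with $\ell\ge1$, put

$$W(a)=x^{a_\ell}1x^{a_{\ell-1}}1\cdots1x^{a_0},\qquad [a]=0^\infty W(a)\,{<}C\,0^\infty,\qquad \langle a\rangle=0^\infty\,{<}C\,W(a)\,0^\infty.$$

**A last entry that becomes $-1$ is deleted at once**, and the remaining entries are renumbered. A list is *proper* if, among $a_\ell,\dots,a_1$, all zeros precede all positive entries.

**Lemma 5.1** (after [4]). Let $a$ be proper.

1. If the least $i$ with $a_i$ odd satisfies $i<\ell$, then $[a]\to[a+e_{i+1}-e_0]$.
2. If all entries are even, then $[a]\to\langle a\rangle$. If only $a_\ell$ is odd, then $[a]\to\langle0,a_\ell+1,a_{\ell-1},\dots,a_0\rangle$.
3. If $a_1,\dots,a_{\ell-1}>0$, then $\langle a\rangle\to[0,0,a_\ell+1,a_{\ell-1},\dots,a_1,a_0-1]$.

The lists produced in 1 and 3 are proper.

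*Proof.* Moving left, the head crosses separators and pairs $xx$. This gives 2.

In 1, the head turns in block $i$ and moves one $x$ into block $i+1$. On its way back it moves one $x$ leftwards across each separator. The blocks $i-1,\dots,1$ are nonempty because $a$ is proper. If block $0$ is empty, the last separator and the following blank are read as $x$, which is the deletion convention.

In 3, the head writes $11$ and makes the same return sweep. Properness of the new lists is immediate. ∎

#### Gray code

For $j\ge1$ and $n\ge0$, let $g_j(n)=\lfloor n/2^j+1/2\rfloor$. This counts the integers in $[1,n]$ of valuation $j-1$. Hence

$$\sum_{j\ge1}g_j(n)=n,\qquad g_1(n)=\lceil n/2\rceil,\qquad g_{j+1}(n)=g_j(\lfloor n/2\rfloor). \tag{5.1}$$

Since $m\mapsto2^k-m$ preserves valuations on $[1,2^k-1]$, we also have

$$g_j(2^k-1)-g_j(2^k-1-p)=g_j(p)\qquad(0\le p<2^k). \tag{5.2}$$

A list has *position* $n$, where $0\le n<2^\ell$, if $a_j\equiv g_j(n)\pmod2$ for $1\le j\le\ell$. It is *rising* if $a_0+n$ is odd and *falling* otherwise.

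**Lemma 5.2** (after [3, 4]). Let a proper list have position $n$. Put $n'=n+1$ if it is rising and $n'=n-1$ if it is falling. If $0\le n'<2^\ell$, then Lemma 5.1(1) applies. This move subtracts $1$ from $a_0$, adds $|g_j(n')-g_j(n)|$ to each $a_j$ with $j\geq1$, and gives position $n'$ with the same direction.

Deleting a last entry $-1$ at position $n$ gives position $\lfloor n/2\rfloor$ and reverses the direction.

*Proof.* Let $n_0,n_1,\dots$ be the bits of $n$. Set $n_{-1}=1$ when rising and $n_{-1}=0$ when falling. Then $a_j\equiv n_{j-1}+n_j$ for all $j\ge0$. So the first odd entry has index $i=\nu(\max(n,n'))<\ell$. Between $n$ and $n'$ only $g_{i+1}$ changes, and it changes by $1$. This proves the first claim.

After a deletion, the position is $\lfloor n/2\rfloor$ by (5.1). The last entry plus the position had the parity of $n-1$. It now has the parity of $\lceil n/2\rceil+\lfloor n/2\rfloor=n$. ∎

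#### Rounds

Fix an even $K\ge2$. Put $\gamma_j=g_j(2^K-1)$, which is $2^{K-j}$ for $j\le K$ and $0$ for $j>K$. Vectors $u=(u_0,\dots,u_{K+1})$ are ordered coordinatewise and extended by $u_j=0$ for $j>K+1$. Define the list $a^K(u)$ by

$$a_0=2u_0,\qquad a_j=2u_j+2\gamma_j\quad(1\le j\le K+1).$$

For $u_0\ge0$ and $u_1\ge-2^K$, define the *round map* $F$ by

$$F(u)_0=u_2+g_1(u_0),$$
$$F(u)_j=u_{j+2}+g_{j+1}(u_0)+g_j(2^K+u_1)-\gamma_j\qquad(1\le j\le K+1).$$

We use three particular vectors.

- The start $z=z^K$. For $K=2$ it is $-e_1$. For $K\ge4$ it has $z_1=-2$, $z_j=-1$ for odd $j$ with $3\le j\le K-1$, and all other coordinates $0$.
- The end $w$, with $w_0=2^K-2$ and $w_j=2^{K+1-j}-\mathbf 1_{j\text{ even}}$ for $1\le j\le K+1$.
- The comparison vector $v=w-e_1$.

Note that $z\le0\le v$. If $u\ge z$, then $u_2\ge0$ and $a^K(u)$ is a nonnegative list with $a_1,\dots,a_K>0$.

**Lemma 5.3.** If $z\le u\le v$, then $\langle a^K(u)\rangle\to\langle a^K(F(u))\rangle$. Moreover, $\langle a^K(w)\rangle\to\langle a^{K+2}(z^{K+2})\rangle$.

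*Proof.* Let $z\le u\le w$, and put $p=u_0$ and $H=2^K+u_1$.

Lemma 5.1(3) gives a list with last entry $2p-1$ and entries $2u_j+g_j(2^{K+1}-1)$ for $1\le j\le K+3$. It is falling at position $2^{K+1}-1$. After $2p$ moves its last entry is $-1$, and by (5.2) entry $j\geq1$ has gained $g_j(2p)$.

The deletion leaves a rising list at position $2^K-1-p$. Its last entry is $2u_1+2^K+p$, and its other entries are $2u_{j+1}+\gamma_j+g_j(p)$. By (5.2) and Lemma 5.2, when this list has risen to position $n$, its entries are

$$b_0=2H-1-n,\qquad b_j=2u_{j+1}+2g_j(p)+g_j(n)\quad(1\le j\le K+2). \tag{5.3}$$

Suppose $u\le v$. Then $2H<2^{K+2}$, so the list rises to $n=2H$, where $b_0=-1$. The deletion leaves a falling list at position $H$, with entries

$$2u_2+2g_1(p)+H\quad(j=0),\qquad 2u_{j+2}+2g_{j+1}(p)+g_j(H)\quad(1\le j\le K+1).$$

The last entry is at least $H$, so the list falls to position $0$ without another deletion. The last entry loses $H$, and entry $j\geq1$ gains $g_j(H)$. The result is $a^K(F(u))$, whose entries are all even. Lemma 5.1(2) completes the round.

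Suppose instead $u=w$. Then $H=2^{K+1}$, and the list rises to $n=2^{K+2}-1$. Since $g_j(p)=\gamma_j-\mathbf 1_{j=1}$, formula (5.3) gives $b_0=0$, $b_{K+1}=2$, $b_{K+2}=1$ and

$$b_j=2^{K+3-j}-2\cdot\mathbf 1_{j\text{ odd}}-2\cdot\mathbf 1_{j=1}\qquad(1\le j\le K).$$

Only $b_{K+2}$ is odd. Lemma 5.1(2) gives $\langle0,2,2,b_K,\dots,b_1,0\rangle$, which is $\langle a^{K+2}(z^{K+2})\rangle$. ∎

We can now find where the rounds end without following them.

**Lemma 5.4.** Some iterate of $z$ under $F$ equals $w$, and all earlier iterates lie between $z$ and $v$.

*Proof.* We need four facts.

(a) *$F$ is monotone*, because every $g_j$ is nondecreasing.

(b) *For $z\le u\le v$, the map $F$ raises the coordinate sum by $1$.* By (5.1), the sum of $F(u)$ is $\sum_{j\ge2}u_j+u_0+(2^K+u_1)-(2^K-1)$.

(c) *$F(z)\ge z$.* For $K=2$ we have $F(z)=0$. For $K\ge4$ we have $F(z)_j=z_{j+2}-\mathbf 1_{j=1}\ge z_j$.

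(d) *$F(v)=v+e_1=w$.* Indeed, $F(v)_0=2(2^{K-1}-1)$ and $F(v)_K=F(v)_{K+1}=1$. For $1\le j\le K-1$,

$$F(v)_j=\bigl(2^{K-1-j}-\mathbf 1_{j\text{ even}}\bigr)+2^{K-1-j}+2^{K-j}=w_j.$$

By (a)–(c), as long as the iterates stay at most $v$, each step raises exactly one coordinate by $1$. So there is a first iterate $u\le v$ with $F(u)\not\le v$. Since $F(u)\le F(v)=v+e_1$, we get

$$F(u)=u+e_1,\qquad u_1=v_1,\qquad F(u)_1=F(v)_1.$$

The last two equalities give $u_3+g_2(u_0)=v_3+g_2(v_0)$. As $u\le v$, this forces $g_2(u_0)=g_2(v_0)$. But $v_0=2^K-2$ has valuation $1$, so $g_2(v_0-1)<g_2(v_0)$. Hence $u_0=v_0$.

Now subtract $F(u)=u+e_1$ from $F(v)=v+e_1$. All the $g$-terms cancel, leaving $v_j-u_j=v_{j+2}-u_{j+2}$ for every $j$. These differences vanish for $j>K+1$. Thus $u=v$ and $F(u)=w$. ∎

**Theorem 5.5.** Skelet #17 does not halt.

*Proof.* Two steps from the blank tape give $[0,0]$. By Lemma 5.1,

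$$[0,0]\to[0,0,1]\to[0,1,0]\to[1,1]\to[2,0]\to[0,0,3]$$
$$\to[0,1,2]\to[1,1,1]\to[1,2,0]\to\langle0,2,2,0\rangle=\langle a^2(z^2)\rangle.$$

Lemmas 5.3 and 5.4 give $\langle a^K(z^K)\rangle\to\langle a^{K+2}(z^{K+2})\rangle$ for every even $K\ge2$. ∎

### 5.2 Shift Overflow Counters

After the changes shown below, these five machines share the transitions

`A0:1RB, A1:1LC, B1:0RB, C0:1LD, C1:0LA, D0:1LE, E0:1LA`.

| Skelet | Original table | ABCDE become | B0 | E1 | Start |
|---|---|---|---|---|---|
| #15 | `1RB---_1RC1LB_1LD1RE_1LB0LD_1RA0RC` | DEABC, mirrored | 1RE | 1RE | D |
| #26 | `1RB1LD_1RC0RB_1LA1RC_1LE0LA_1LC---` | ABECD | 1RE | 1RE | A |
| #33 | `1RB1LC_0RC0RB_1LD0LA_1LE---_1LA1RE` | unchanged | 0RC | 1RE | A |
| #34 | `1RB1LC_0RC0RB_1LD0LA_1LE---_1LA1RA` | unchanged | 0RC | 1RA | A |
| #35 | `1RB1LC_0RC0RB_1LD0LA_1LE---_1LA0LA` | unchanged | 0RC | 0LA | A |

We abbreviate two head patterns $P,Q$ and a header $h$:

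| Skelet | $P$ | $Q$ | $h$ |
|---|---|---|---|
| #15, #26 | $11\,E{>}$ | $P$ | $x$ |
| #34, #35 | $10\,C{>}$ | $P$ | $x$ |
| #33 | $11\,E{>}$ | $10\,C{>}$ | $xx$ |

The following elementary rules hold for all five machines:

$$1\,{<}A\to{<}C\,1,\qquad y\,{<}A\to{<}A\,01,\qquad y\,{<}C\to{<}C\,x,$$
$$0\,{<}A\,0\to Q,\qquad 01\,{<}C\to Q,\qquad B{>}\,101\to0Q,$$
$$P1\to1P,\qquad Q1\to1Q,\qquad P0\to{<}A\,011,$$
$$1000\,{<}C\to{<}C\,yy,\qquad 0000\,{<}C\to1000\,B{>},\qquad B{>}\,1\to0\,B{>}.$$

For #33 we also have $Q0\to1P$, hence $Qx\to yP$. Finally, $0100\,{<}C\to yP$ for #34 and #35, and $0100\,{<}C\to01P$ for the other three.

Read a word $R$ over $\{x,y\}$ as a binary counter, least significant digit first, with $x$ for zero and $y$ for one. If $R$ contains $x$, let $R^+$ be its successor of the same length. The *room* $b(R)$ is the number of increments needed to make every digit $y$.

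Since $Px\to{<}C\,xy$, for every $R$ containing $x$ we have

$$PR\to{<}C\,xR^+,\qquad 01PR\to QxR^+. \tag{5.4}$$

For all $k\ge0$ we also have

$$Py^k0\to{<}A\,0x^ky,\qquad Qy^kh\to{<}C\,hx^ky. \tag{5.5}$$

**Lemma 5.6.** For all five machines, with $a\in\{x,y\}$ and $j,k\ge0$:

1. $B{>}\,haR\to{<}C\,haR^+$ if $R$ contains $x$.
2. $0\,B{>}\,hxy^k0\to{<}C\,hyx^ky$.
3. $B{>}\,hy^{k+1}0\to0\,{<}C\,hx^ky$.
4. $0001\,{<}C\,y^{2j}h\to00\,{<}C\,hx^{2j}y$.
5. $0100\,{<}C\,y^{2j}h\to{<}C\,hU$, where $U$ is a word over $\{x,y\}$ with a $y$ after its first digit.

*Proof.* First let $h=x$. Then $B{>}\,xx\to yP$ and $B{>}\,xy\to01P$, and (5.4) gives 1. Rules 2 and 3 follow from

$$0yPy^k0\to0\,{<}A\,0x^{k+1}y\to Qx^{k+1}y,\qquad 01Py^k0\to0\,{<}C\,x^{k+1}y, \tag{5.6}$$

together with $Qh\to{<}C\,hy$. The chains (5.6) are valid for all five machines.

For #33 we have $B{>}\,xx\to01P$, and (5.4) gives $01PR\to yPR^+$. Rule 1 follows because two increments take $aR$ to $aR^+$. The left side of 2 leads to $0yPy^{k+1}0$, and that of 3 leads to $01Py^{k+1}0$. Now apply (5.6) with $k+1$.

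Rule 4 follows from $01\,{<}C\to Q$ and (5.5). For rule 5, (5.4) gives:

- $U=x^{2j+1}y$ for #34 and #35;
- $U=yx^{2j}y$ for #15 and #26;
- $U=(x^{2j}yx)^+$ for #33, which is $xy$ if $j=0$ and $yx^{2j-1}yx$ otherwise. ∎

For a four-cell block $\beta$, let $L_\beta(N)$ be $0^\infty$ followed by $N$ in binary, most significant digit first, with $\beta$ for one and $0000$ for zero. Regrouping cells gives

$$L_{1000}(N)=L_{0100}(N)\,0,\qquad L_{1000}(N)\,0=L_{0001}(2N),\qquad L_{0001}(N)\,00=L_{0100}(N).$$

The left side counts by the rule

$$0000(1000)^j\,{<}C\to1000(0000)^j\,B{>}. \tag{5.7}$$

Call $0^\infty\,{<}C\,haR\,0^\infty$ *clean* if $R$ ends in $y$ and contains at least two digits $y$.

**Lemma 5.7.** Suppose $R$ ends in $y$, and $1\le N<2^{m+1}$ and $b(R)\ge2^m-1$ for some $m\ge0$. Let $\beta=0100$, or let $\beta=0001$ with $N$ even. Then $L_\beta(N)\,{<}C\,haR\,0^\infty$ leads to a clean configuration.

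*Proof.* We induct on $m$. Write $N=2^j(2N'+1)$, so that $j\le m$ and $L_\beta(N)=L_\beta(N')\,\beta\,(0000)^j$.

Apply (5.7) and Lemma 5.6(1) alternately, $2^j-1$ times each. This turns the last $j$ blocks into $(1000)^j$ and turns $R$ into a word $\tilde R$ with $b(\tilde R)\ge2^m-2^j$. The head then crosses those blocks, and Lemma 5.6(4) or (5) gives

$$L_{0100}(N')\,{<}C\,hUa\tilde R\,0^\infty.$$

In both cases $U$ has a $y$ after its first digit; for $\beta=0001$ this uses $j\ge1$. Write $Ua\tilde R=a'R'$ with $a'$ a single digit. Then $R'$ ends in $y$ and contains two digits $y$. It arises from $\tilde R$ by adding low digits, so $b(R')\ge b(\tilde R)$.

If $N'=0$, the configuration is clean. Otherwise $j\le m-1$, so $b(R')\ge2^{m-1}$ and $N'<2^m$, and induction applies. ∎

**Theorem 5.8.** Skelet #15, #26, #33, #34 and #35 do not halt.

*Proof.* Take a clean configuration in which $R$ has $k$ digits, and put $N=b(R)+1$. The two digits $y$ ensure $N<2^{k-1}$. Counting by (5.7) and Lemma 5.6(1) leads to $L_{1000}(N)\,B{>}\,hay^k\,0^\infty$. Lemma 5.6(2) or (3) then gives

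$$L_{0100}(N)\,{<}C\,hy\,(x^ky)\,0^\infty\qquad\text{or}\qquad L_{0001}(2N)\,{<}C\,hx\,(x^{k-1}y)\,0^\infty.$$

The counters in parentheses have room $2^k-1$ and $2^{k-1}-1$. So Lemma 5.7 applies with $m=k-1$, and every clean configuration leads to another.

It remains to reach one. We omit the blank ends of the tape. Machines #26, #34 and #35 begin

$$Q\to Qy\to Qxy\to{<}C\,xyy\to10000\,{<}C\,xxy\to1100\,{<}C\,xyxy.$$

Machine #26 continues to ${<}C\,xxyyxy$, and the other two to ${<}C\,xyxyxy$. Both configurations are clean. The remaining machines begin

$$\#15:\quad 100\,{<}C\,y\to{<}C\,xxy\to100\,{<}C\,xyxy,$$
$$\#33:\quad {<}C\,xy\to1000\,Qxy\to100\,Qxxy\to100\,{<}C\,xxyy.$$

In both cases Lemma 5.7 applies with $N=1$ and $m=0$. ∎

### 5.3 Finned Machines

After the changes below, these machines share the transitions

`A0:1RB, A1:1LA, B0:0LC, B1:0RE, C1:1LD, D1:0LC, E0:1RA, E1:1RE`.

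| Finned | Original table | ABCDE become | Ninth transition | Start | $(\alpha,\varepsilon)$ |
|---|---|---|---|---|---|
| #1 | `1RB0LE_1RC1RB_1RD1LC_0LE0RB_---1LA` | DEABC | D0:1RE | D | (0,1) |
| #2 | `1RB1RA_1RC1LB_0LD0RA_1RA1LE_---0LD` | EABCD | C0:1RE | E | (0,0) |
| #3 | `1RB1RE_1LC1RB_0RA0LD_1LB1LD_---0RA` | CABED, mirrored | C0:1LA | C | (1,0) |
| #4 | `1RB1LA_0LC0RE_---1LD_1RA0LC_1RA1RE` | unchanged | D0:1RA | A | (1,1) |
| #5 | `1RB1LA_0LC0RE_---1LD_1LA0LC_1RA1RE` | unchanged | D0:1LA | A | (1,1) |

**Theorem 5.9.** Finned #1–#5 do not halt.

*Proof.* The shared transitions give, for $m\ge0$,

$$0\,{<}A\,1^{m+1}\to101^m\,E{>},\qquad 01^m\,E{>}\,01\to101^{m+1}\,E{>},$$
$$E{>}\,000\to11\,{<}C\,0,\qquad 11\,{<}C\to{<}C\,01.$$

Put $X_c=0^\infty1^\alpha01^{c+\varepsilon}\,E{>}\,(01)^c0^\infty$. Then

$$X_c\to0^\infty1^{\alpha+c}01^{2c+\varepsilon}\,E{>}\,0^\infty\to0^\infty1^{\alpha+c}01^\varepsilon\,{<}C\,(01)^{c+1}0^\infty.$$

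The ninth transition now rewrites $01^\varepsilon\,{<}C$. The result is $11\,E{>}$ for #1, $1\,E{>}$ for #2, ${<}A\,1$ for #3, and ${<}A\,11$ for #4 and #5.

For #1 and #2 we have reached $X_{c+1}$. For the others, the head moves left in state $A$ to the first blank, and the first rule gives $X_{c+1}$. Each machine reaches $X_0$ from the blank tape within ten steps. ∎

### 5.4 Skelet #10

The table is `1RB0RA_0LC1RA_1RE1LD_1LC0LD_---0RB`. We follow Ligocki's analysis [6], as formalised in [8].

**Theorem 5.10.** Skelet #10 does not halt.

*Proof.* The elementary rules are

$$A{>}\,1\to0\,A{>},\qquad A{>}\,01\to11\,A{>},\qquad A{>}\,00\to{<}D\,10,$$
$$1\,{<}D\to{<}D\,0,\qquad 10\,{<}D\to{<}D\,11,\qquad 00\,{<}D\,1\to101\,A{>}.$$

For $k\ge0$ and $r\ge1$ they give

$$A{>}\,(01)^k00\to{<}D\,0^{2k}10,\qquad 00(10)^r\,{<}D\to1010(00)^{r-1}\,A{>}. \tag{5.8}$$

Let $s=s_0s_1\cdots$ be a binary word with finitely many 1s, no two of them adjacent. Let $r$ be least with $s_r=s_{r+1}=0$. The word $s^+=0^r10s_{r+2}s_{r+3}\cdots$ is of the same kind. Put $L(s)=\cdots\lambda_2\lambda_1$, where $\lambda_t=00$ if $s_{t-1}=s_t=0$ and $\lambda_t=10$ otherwise. We claim that

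$$L(s)\,{<}D\,s^+\to L(s^+)\,{<}D\,s^{++}.$$

If $r\ge1$, then $L(s)=\Lambda\,00(10)^r$ and $L(s^+)=\Lambda\,1010(00)^{r-1}$ for some $\Lambda$. Also, $s^+$ begins with some $(01)^k00$. Apply the second rule of (5.8), then the first.

If $r=0$, then $L(s)=\Lambda\,00$ and $L(s^+)=\Lambda\,10$, and $s^+$ begins with some $1(01)^k00$. The claim follows from

$$00\,{<}D\,1(01)^k00\to101\,{<}D\,0^{2k}10\to10\,{<}D\,0^{2k+1}10.$$

The blank tape leads to $0^\infty\,{<}D\,10^\infty$, which is $L(s)\,{<}D\,s^+$ for the all-0 word $s$. ∎

## 6 Results

*Proof of Theorem 1.2.* Combine Theorems 5.5, 5.8, 5.9 and 5.10. ∎

*Proof of Theorem 1.1, given Computations 4.2 and 4.3.* By Section 3, it suffices to bound the run lengths of halting nodes. Consider the five cases of Computation 4.2.

A halting node cannot be in case 2, by Lemma 4.1, nor in case 3, because of its closed set. Theorem 1.2 and Computation 4.3 exclude case 4.

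After one step, the machine of case 5 is in state $B$ on a blank tape. Renaming $B,C,A$ as $A,B,C$ turns it into Finned #3, so it does not halt.

Every halting node is therefore in case 1, which gives $S(5)\le47{,}176{,}870$. The last sentence of Computation 4.2 gives equality. ∎
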